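\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title{\bf\Large On universal inequalities for Neumann eigenvalues,\\ the case of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang's inequality is a universal bound on Dirichlet eigenvalues which becomes an equality in the Weyl limit. We consider the question of its Neumann counterpart on a bounded convex domain of $\R^d$. We prove that the inequality holds there with the same constant and in the opposite direction: $\sum_{j\le k}(z-\mu_j)^2\ge\frac4d\sum_{j\le k}(z-\mu_j)\mu_j$ for all $k$ and all real $z$. The constant is optimal on every domain. It follows that the Neumann Riesz means of order $\gamma\ge2$, divided by the power of the energy given by Weyl's law, are decreasing. An analysis of the ball in large dimension shows that the order $2$ cannot be lowered.
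\end{abstract}

\section{Introduction}

Since Payne, P\'olya and Weinberger \cite{PPW}, an inequality between eigenvalues is called universal if it involves the domain only through its dimension. For the Dirichlet eigenvalues $\lambda_j$ of a bounded open set $\Om\subset\R^d$, the central example is due to Yang \cite{Ya} (see also \cite{HS1,As}):
\begin{equation}\label{yang}
\sum_{j=1}^k(z-\lambda_j)^2\le\frac4d\sum_{j=1}^k(z-\lambda_j)\lambda_j\,,\qquad \lambda_k\le z\le\lambda_{k+1}\,.
\end{equation}
The ratio of the two sides tends to $1$ as $k\to\infty$. We discuss here the corresponding question for the Neumann eigenvalues $0=\mu_1<\mu_2\le\cdots$.

Some hypothesis on $\Om$ is needed, because a finite part of the Neumann spectrum of a planar domain can be prescribed \cite{CdV}. Commutator methods have been applied to the Neumann problem in \cite{HM,LP}, and give bounds containing geometric quantities. The asymptotically sharp bounds of Kr\"oger \cite{Kr} and of Harrell and Stubbe \cite{HS2} also involve the geometry, starting with the volume.

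Under convexity, universal inequalities do exist. Liu \cite{Liu} proved that $\mu_{k+1}\le Ck^2\mu_2$, and Funano \cite{Fu1,Fu2} obtained further comparisons between eigenvalues. These estimates do not become equalities in the Weyl limit. The closest result which does is a consequence of the gradient estimate of Li and Yau \cite{LY}: on a smooth convex domain, $t^{d/2}\sum_je^{-t\mu_j}$ increases with $t$. It involves the whole spectrum. To our knowledge, it has remained open whether finitely many Neumann eigenvalues of a convex domain obey a universal inequality as precise as \eqref{yang}.

We show that they do. For every bounded convex domain,
\begin{equation}\label{main}
\sum_{j=1}^k(z-\mu_j)^2>\frac4d\sum_{j=1}^k(z-\mu_j)\mu_j\,,\qquad k\ge2,\quad z\in\R\,.
\end{equation}
There is no restriction on $z$, so \eqref{main} is equivalent to the lower bound
\begin{equation}\label{variance}
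\frac1k\sum_{j=1}^k\mu_j^2>\frac{(d+2)^2}{d(d+4)}\Bigl(\frac1k\sum_{j=1}^k\mu_j\Bigr)^2,\qquad k\ge 2\,.
\end{equation}
Both constants are optimal on each individual domain. We then determine the orders $\gamma$ for which
\begin{equation}\label{riesz}
z\longmapsto z^{-\gamma-d/2}\sum_j(z-\mu_j)_+^\gamma
\end{equation}
decreases on $(0,\infty)$ for all convex domains in all dimensions. This happens if and only if $\gamma\ge2$. The monotonicity of the heat trace recalled above is obtained from the case $\gamma=2$ by a Laplace transform.

As in \cite{HS1,LP}, the proof rests on a sum rule in which the contributions of pairs of low eigenvalues cancel. The use of derivatives of eigenfunctions as trial functions on convex domains goes back to Payne \cite{Pa} and to Levine and Weinberger \cite{LW}; for Neumann eigenfunctions see \cite{BK}. The new point is that the functions $(z-\mu_i)x_\alpha\psi_i+\pa_\alpha\psi_i$, built on the eigenfunctions $\psi_i$, have a symmetric matrix of coefficients in the basis $(\psi_j)$.

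Section~\ref{s2} fixes the notation and collects the known results that we need. In Section~\ref{s3} we look at two explicit examples and at the Weyl limit. The trace identity and \eqref{main} are proved in Section~\ref{s4}, and applied to Riesz means and to the growth of the eigenvalues in Section~\ref{s5}. Section~\ref{s6} treats the ball in large dimension, where monotonicity fails below the order $2$. We finish in Section~\ref{s7} with an extension to submanifolds, in which equality occurs, and with an open question.

\section{Notation and known results}\label{s2}

Until Section~\ref{s7}, $\Om$ is a nonempty bounded convex open subset of $\R^d$, $d\ge1$. No smoothness is assumed. Functions are real valued, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\Om)$. The Neumann Laplacian is the operator of the form $\int_\Om\nabla u\cdot\nabla v$ on $H^1(\Om)$. We fix an orthonormal basis $(\psi_j)_{j\ge1}$ of eigenfunctions, with eigenvalues $\mu_j$, and set
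\begin{equation}
M_p(k)=\frac1k\sum_{j=1}^k\mu_j^p\,,\qquad R_\gamma(z)=\sum_j(z-\mu_j)_+^\gamma\,,\qquad A_d=\frac{(d+2)^2}{d(d+4)}\,.
\end{equation}
A bounded convex domain is Lipschitz, so Weyl's law holds (see \cite{NS}). Thus $\mu_j\sim C\,j^{2/d}$, where $C>0$ depends on $d$ and $|\Om|$, and
\begin{equation}\label{weyl}
\lim_{z\to\infty}z^{-\gamma-d/2}R_\gamma(z)=L_{\gamma,d}\,|\Om|\,,\qquad L_{\gamma,d}=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+1+d/2)}\,.
\end{equation}

For comparison only, we recall two consequences of \eqref{yang}. The first is due to Harrell and Stubbe \cite{HS1}, the second to Harrell and Hermi \cite{HH}.

\begin{theorem}\label{dir}
The Dirichlet eigenvalues of a bounded open set satisfy
$$\frac1k\sum_{j\le k}\lambda_j^2\le A_d\Bigl(\frac1k\sum_{j\le k}\lambda_j\Bigr)^2.$$
For $\gamma\ge2$, the function $z^{-\gamma-d/2}\sum_j(z-\lambda_j)_+^\gamma$ is nondecreasing.
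\end{theorem}

Convexity will enter through the following classical fact, see \cite[Chapter~3]{Gr}. Since the value of the constant matters here, we recall the argument.

\begin{lemma}\label{H2}
If $u$ is in the domain of the Neumann Laplacian of $\Om$, then $u\in H^2(\Om)$ and
\begin{equation}\label{hess}
\int_\Om|\nabla^2u|^2\le\int_\Om(\Delta u)^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\pa\Om$ is smooth, with second fundamental form $\mathrm{II}\ge0$. For smooth $u$ with $\pa_\nu u=0$, Reilly's formula \cite{Re} reads
\begin{equation}\label{reilly}
\int_\Om\bigl((\Delta u)^2-|\nabla^2u|^2\bigr)=\int_{\pa\Om}\mathrm{II}(\nabla u,\nabla u)\,.
\end{equation}
This gives \eqref{hess} for finite sums of eigenfunctions, and then on the whole domain of the operator by density.

In general, choose smooth bounded convex domains $\Om_n\supset\Om$ with $|\Om_n\setminus\Om|\to0$. Extend $f=u-\Delta u$ by zero, and let $u_n$ solve $u_n-\Delta u_n=f$ in $\Om_n$ with the Neumann condition. Then
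$$
\|u_n\|^2_{H^1(\Om_n)}=\langle f,u_n\rangle\le\|f\|^2\,,\qquad \|\nabla^2u_n\|_{L^2(\Om_n)}\le\|u_n-f\|_{L^2(\Om_n)}\,.
$$
A subsequence therefore converges weakly in $H^2(\Om)$. Test the equation with functions of $C_c^\infty(\R^d)$, whose restrictions are dense in $H^1(\Om)$. The integrals over $\Om_n\setminus\Om$ tend to zero, so the limit is $u$.

It follows that $\|u_n\|^2_{H^1(\Om_n)}\to\langle f,u\rangle=\|u\|^2_{H^1(\Om)}$. By lower semicontinuity of the gradient term, $\limsup\|u_n\|_{L^2(\Om_n)}\le\|u\|$. Hence $\limsup\|u_n-f\|_{L^2(\Om_n)}\le\|u-f\|=\|\Delta u\|$, and \eqref{hess} follows.
\end{proof}

In particular $\pa_\alpha\psi_i\in H^1(\Om)$ for $\alpha=1,\dots,d$, and
\begin{equation}\label{Bi}
B_i:=\mu_i^2-\int_\Om|\nabla^2\psi_i|^2\ge0\,.
\end{equation}

\section{A first look at the segment and the cube}\label{s3}

For all $k$ and $z$ we have
\begin{equation}\label{quad}
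\frac1k\sum_{j=1}^k(z-\mu_j)\Bigl(z-\mu_j-\frac4d\mu_j\Bigr)=z^2-2\Bigl(1+\frac2d\Bigr)M_1(k)\,z+\Bigl(1+\frac4d\Bigr)M_2(k)\,.
\end{equation}
This polynomial is positive on $\R$ exactly when $M_2(k)>A_dM_1(k)^2$. So \eqref{main} and \eqref{variance} are equivalent.

On the segment $(0,\pi)$ we have $\mu_j=(j-1)^2$ and $A_1=9/5$. Summing squares and fourth powers gives, for $n\ge1$,
$$
\frac{M_2(n+1)}{M_1(n+1)^2}=\frac95+\frac{9n-6}{5n(2n+1)}\,.
$$
For the first $n$ Dirichlet eigenvalues $\lambda_j=j^2$, the same quotient equals $\frac95-\frac{9n+15}{5(n+1)(2n+1)}$. The two boundary conditions approach $A_1$ from opposite sides.

The value of the limit is a general fact.

\begin{proposition}\label{opt}
For every $\Om$, the quotient $M_2(k)/M_1(k)^2$ tends to $A_d$. Consequently neither the constant $A_d$ in \eqref{variance} nor the constant $4/d$ in \eqref{main} can be increased, on any domain.
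\end{proposition}

\begin{proof}
Weyl's law gives $M_p(k)\sim\frac d{d+2p}\,C^pk^{2p/d}$ for $p=1,2$, which proves the first claim. If \eqref{main} holds with $b>0$ in place of $4/d$, the discriminant gives $M_2/M_1^2\ge(1+b/2)^2/(1+b)$. The right-hand side increases strictly with $b$ and equals $A_d$ at $b=4/d$. Letting $k\to\infty$, we get $b\le4/d$.
\end{proof}

On the cube $(0,\pi)^d$ we have $\mu_2=\dots=\mu_{d+1}=1$, and $R_1(z)=z+d(z-1)$ on $[1,2]$. The logarithm of $z^{-1-d/2}R_1(z)$ has right derivative $d/2>0$ at $z=1$. Thus \eqref{riesz} is not monotone for $\gamma=1$, whatever the dimension.

\begin{remark}
Convexity cannot be dropped. By \cite{CdV}, there are planar domains for which $\mu_2,\dots,\mu_k$ are all arbitrarily close to $1$. Then $M_2(k)/M_1(k)^2$ is close to $k/(k-1)$, which is smaller than $A_2=4/3$ when $k\ge5$.
\end{remark}

\section{Sum rules and the reverse inequality}\label{s4}

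\subsection{The basic identity}

For $u,v\in H^1(\Om)$ we set
$$
\fa_i(u,v)=\int_\Om\nabla u\cdot\nabla v-\mu_i\int_\Om uv\,.
$$
Since $H^1(\Om)$ is the form domain, the spectral theorem gives the absolutely convergent expansion
\begin{equation}\label{expand}
\fa_i(u,v)=\sum_j(\mu_j-\mu_i)\,\langle u,\psi_j\rangle\langle v,\psi_j\rangle\,.
\end{equation}

\begin{lemma}\label{comm}
For all $v\in H^1(\Om)$ and $\alpha=1,\dots,d$,
\begin{equation}\label{commeq}
\fa_i(x_\alpha\psi_i,v)=\int_\Om(\psi_i\,\pa_\alpha v-v\,\pa_\alpha\psi_i)\,.
\end{equation}
\end{lemma}

\begin{proof}
By the product rule,
$$
\nabla(x_\alpha\psi_i)\cdot\nabla v-\nabla\psi_i\cdot\nabla(x_\alpha v)=\psi_i\,\pa_\alpha v-v\,\pa_\alpha\psi_i\,.
$$
Integrate, and use $\int_\Om\nabla\psi_i\cdot\nabla(x_\alpha v)=\mu_i\int_\Om x_\alpha\psi_iv$.
\end{proof}

\subsection{A symmetric family of trial functions}

Fix $z\in\R$ and define
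\begin{equation}\label{trial}
u_i^\alpha=(z-\mu_i)\,x_\alpha\psi_i+\pa_\alpha\psi_i\,,\qquad U^\alpha_{ij}=\langle u_i^\alpha,\psi_j\rangle\,.
\end{equation}
By Lemma~\ref{H2}, $u_i^\alpha$ belongs to the form domain $H^1(\Om)$. This is where the Neumann condition is used: for the Dirichlet problem, the derivative of an eigenfunction is in general not in the form domain.

\begin{lemma}\label{sym}
For all $i,j,\alpha$ we have $U^\alpha_{ij}=U^\alpha_{ji}$. Moreover
\begin{equation}\label{energy}
\sum_{\alpha=1}^d\fa_i(u_i^\alpha,u_i^\alpha)=d\,(z-\mu_i)^2-4(z-\mu_i)\mu_i-B_i\,.
\end{equation}
\end{lemma}

\begin{proof}
Taking $v=\psi_j$ in \eqref{commeq} gives
$$
(\mu_j-\mu_i)\langle x_\alpha\psi_i,\psi_j\rangle=\langle\pa_\alpha\psi_j,\psi_i\rangle-\langle\pa_\alpha\psi_i,\psi_j\rangle\,.
$$
Therefore
$$
U^\alpha_{ij}-U^\alpha_{ji}=(\mu_j-\mu_i)\langle x_\alpha\psi_i,\psi_j\rangle+\langle\pa_\alpha\psi_i,\psi_j\rangle-\langle\pa_\alpha\psi_j,\psi_i\rangle=0\,.
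$$
Next take $v=x_\alpha\psi_i$ and $v=\pa_\alpha\psi_i$ in \eqref{commeq}, and sum over $\alpha$:
\begin{align*}
\sum_\alpha\fa_i(x_\alpha\psi_i,x_\alpha\psi_i)&=d\int_\Om\psi_i^2=d\,,\\
\sum_\alpha\fa_i(x_\alpha\psi_i,\pa_\alpha\psi_i)&=\int_\Om\bigl(\psi_i\Delta\psi_i-|\nabla\psi_i|^2\bigr)=-2\mu_i\,.
\end{align*}
Finally, by definition of $\fa_i$,
$$
\sum_\alpha\fa_i(\pa_\alpha\psi_i,\pa_\alpha\psi_i)=\int_\Om|\nabla^2\psi_i|^2-\mu_i\int_\Om|\nabla\psi_i|^2=-B_i\,.
$$
Expanding the square gives \eqref{energy}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thmain}
Let $\Om\subset\R^d$ be a bounded convex domain. For all $k\ge1$ and $z\in\R$,
\begin{equation}\label{identity}
\begin{split}
d\sum_{i=1}^k(z-\mu_i)^2&-4\sum_{i=1}^k(z-\mu_i)\mu_i\\
&=\sum_{i=1}^kB_i+\sum_{\alpha=1}^d\ \sum_{i\le k<j}(\mu_j-\mu_i)(U^\alpha_{ij})^2\,.
\end{split}
\end{equation}
This quantity is strictly positive unless $k=1$ and $z=0$. In particular \eqref{main} and \eqref{variance} hold.
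\end{theorem}

\begin{proof}
By \eqref{expand} and \eqref{energy},
$$
d\,(z-\mu_i)^2-4(z-\mu_i)\mu_i=B_i+\sum_\alpha\sum_j(\mu_j-\mu_i)(U^\alpha_{ij})^2\,.
$$
Sum over $i\le k$. The matrix $U^\alpha$ is symmetric, so $(\mu_j-\mu_i)(U^\alpha_{ij})^2$ is antisymmetric in $(i,j)$, and the terms with $j\le k$ cancel. This proves \eqref{identity}. Every term on its right-hand side is nonnegative, by \eqref{Bi} and the ordering of the eigenvalues.

Suppose that $z\ne0$ and that the right-hand side vanishes. As $\psi_1$ is constant, $U^1_{1j}=z\psi_1\langle x_1,\psi_j\rangle$. Since $\mu_j>\mu_1$ for $j>k$, the function $x_1$ is orthogonal to all $\psi_j$ with $j>k$. It is then a finite sum of eigenfunctions, and belongs to the domain of the Neumann Laplacian. Being harmonic, it lies in the kernel of this operator and is constant, which is absurd.

If $z=0$ and $k\ge2$, the left-hand side of \eqref{identity} equals $(d+4)\sum_{i\le k}\mu_i^2>0$.
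\end{proof}

\begin{remark}
The identity \eqref{identity} holds, with the same proof, on any smooth bounded domain. There $B_i=\int_{\pa\Om}\mathrm{II}(\nabla\psi_i,\nabla\psi_i)$ by \eqref{reilly}. Convexity only gives a sign to this term.
\end{remark}

\section{Application to Riesz means and to the growth of eigenvalues}\label{s5}

\subsection{Monotonicity}

\begin{theorem}\label{thmono}
Let $\Om\subset\R^d$ be a bounded convex domain and let $\gamma\ge2$. The function $z^{-\gamma-d/2}R_\gamma(z)$ is strictly decreasing on $(0,\infty)$, and its limit at infinity is $L_{\gamma,d}|\Om|$.
\end{theorem}

\begin{proof}
Let $z>0$, and apply Theorem~\ref{thmain} with $k=\#\{j:\mu_j<z\}$. Since $\sum_j(z-\mu_j)_+\mu_j=zR_1(z)-R_2(z)$, we obtain $(d+4)R_2(z)>4zR_1(z)$. The function $R_2$ is $C^1$ with $R_2'=2R_1$, so
$$
zR_2'(z)<\Bigl(2+\frac d2\Bigr)R_2(z)\,.
$$
This says that $\Phi(z)=z^{-2-d/2}R_2(z)$ is strictly decreasing. For $\gamma>2$, the Beta integral gives
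\begin{equation}\label{lift}
z^{-\gamma-d/2}R_\gamma(z)=\frac{\gamma(\gamma-1)(\gamma-2)}2\int_0^1(1-t)^{\gamma-3}\,t^{2+d/2}\,\Phi(tz)\,dt\,,
\end{equation}
which is strictly decreasing as well. The limit is \eqref{weyl}.
\end{proof}

Together with Theorem~\ref{dir}, this shows that on a convex domain the normalized Dirichlet and Neumann Riesz means of order $\gamma\ge2$ enclose $L_{\gamma,d}|\Om|$ and converge to it monotonically. In the same way as \eqref{lift}, we have
$$
t^{d/2}\sum_je^{-t\mu_j}=\frac12\int_0^\infty e^{-s}s^{2+d/2}\,\Phi(s/t)\,ds\,.
$$
We recover the monotonicity of the heat trace mentioned in the introduction.

\subsection{Lower bounds for higher eigenvalues}

Since $M_2(k)\le\mu_kM_1(k)$, inequality \eqref{variance} gives at once
$$
M_1(k)<\Bigl(1-\frac4{(d+2)^2}\Bigr)\mu_k\,,\qquad k\ge2\,.
$$
Theorem~\ref{thmono} also compares eigenvalues of different ranks. Such comparisons on convex domains are studied in \cite{Fu2}, and our contribution in the next statement is the explicit constant, which tends to $1$ as $d\to\infty$.

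\begin{corollary}
Let $c_d=(1+4/d)^{-1}(1+d/4)^{-4/d}$. For $k\ge l\ge2$,
\begin{equation}\label{growth}
\mu_k\ge c_d\Bigl(\frac k{l-1}\Bigr)^{2/d}\mu_l\,.
\end{equation}
If $k>(1+d/4)^2(l-1)$, the same bound holds for the mean $M_1(k)$.
\end{corollary}

\begin{proof}
Put $K=(1+d/4)^2$. If $k\le K(l-1)$, the right-hand side of \eqref{growth} is smaller than $\mu_l$ and there is nothing to prove.

Assume $k>K(l-1)$ and let $z=(1+4/d)M_1(k)$. By Jensen's inequality,
$$
R_2(z)\ge k\bigl(z-M_1(k)\bigr)^2=kz^2/K\,.
$$
For $0<t\le\mu_l$ we have $R_2(t)\le(l-1)t^2$. Hence $z>\mu_l$, and Theorem~\ref{thmono} gives
$$
kz^2/K\le(z/\mu_l)^{2+d/2}R_2(\mu_l)\le(l-1)\,z^2\,(z/\mu_l)^{d/2}\,.
$$
This is the bound for $M_1(k)$, and $\mu_k\ge M_1(k)$.
\end{proof}

\section{The ball in large dimension}\label{s6}

We now show that the order $2$ in Theorem~\ref{thmono} is optimal. The reason is that a suitable part of the spectrum of the ball, in large dimension, is close to an arithmetic progression with geometric multiplicities.

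\subsection{The spectrum near a given level}

Let $\Om$ be the unit ball of $\R^d$, with $d\ge6$. The spherical harmonics of degree $l$ have eigenvalue $E_l=l(l+d-2)$ on the sphere. The dimension $m_l$ of their space satisfies
\begin{equation}\label{mult}
\frac{m_{l-1}}{m_l}=\frac{l\,(2l+d-4)}{(l+d-3)(2l+d-2)}\le\frac l{l+d-3}\,,\qquad l\ge1\,.
\end{equation}
The Neumann spectrum consists of the eigenvalues of the radial forms
$$
\int_0^1\Bigl(f'^2+\frac{E}{r^2}f^2\Bigr)r^{d-1}dr\quad\text{in }L^2\bigl((0,1),r^{d-1}dr\bigr),\qquad E=E_l\,,
$$
each repeated $m_l$ times. By Hardy's inequality the form domain does not depend on $E\ge0$. Let $\nu(E)$ be the lowest eigenvalue.

\begin{lemma}\label{radial}
We have $\nu(0)=0$ and, for $0\le E'<E$,
\begin{equation}\label{slope}
E-E'\le\nu(E)-\nu(E')\le\frac d{d-2}\,(E-E')\,.
\end{equation}
For $n\ge1$, the $(n+1)$-th eigenvalue of the radial form is at least $E+\max(d^2/4,\,n^2\pi^2)$.
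\end{lemma}

\begin{proof}
Since $r^{-2}\ge1$, every eigenvalue increases by at least $E-E'$ when $E'$ is replaced by $E$. The function $\nu$ is concave, as a minimum of affine functions. The trial function $f=1$ gives $\nu(E)\le dE/(d-2)$, so concavity yields the upper bound in \eqref{slope}.

For $E=0$ the nonzero eigenvalues are the squares of the positive zeros $j_{d/2,n}$ of $J_{d/2}$. These zeros satisfy $j_{d/2,n}>d/2$ and $j_{d/2,n}\ge j_{1/2,n}=n\pi$, see \cite[Chapter~XV]{Wa}. This proves the last claim.
\end{proof}

Fix an integer $c\ge1$, and put
$$
L=cd\,,\qquad g=(2c+1)d\,,\qquad q=\frac c{c+1}\,,\qquad z_d(\tau)=\nu(E_L)+\tau g\,.
$$
By \eqref{slope}, for fixed $\tau\in\R$ and $d\to\infty$,
\begin{equation}\label{zd}
z_d(\tau)=E_L+O(d)=c(c+1)d^2+O(d)\,.
\end{equation}

\begin{lemma}\label{limit}
For fixed $c$, $\gamma>0$ and $\tau\in\R$,
$$
\lim_{d\to\infty}\frac{R_\gamma(z_d(\tau))}{m_L\,g^\gamma}=\rho(\tau):=\sum_{j\in\mathbb Z}q^j(\tau+j)_+^\gamma\,.
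$$
\end{lemma}

\begin{proof}
We begin with the eigenvalues $\nu(E_{L-j})$, $j\le L$. We have $E_L-E_{L-j}=j(g-2-j)$. By \eqref{slope} and \eqref{mult}, for each fixed $j\in\mathbb Z$,
$$
\frac{\nu(E_L)-\nu(E_{L-j})}g\to j\,,\qquad\frac{m_{L-j}}{m_L}\to q^j\,.
$$
For $0\le j\le L$, the first quotient is at most $2j$. The second is at most $\tilde q^{\,j}$, where $\tilde q=2c/(2c+1)<1$. For $j<0$, the first quotient is at most $j/2$, so only the indices $j\ge-2|\tau|$ contribute. By dominated convergence, these eigenvalues give the limit $\rho(\tau)$.

Now consider an eigenvalue below $z_d(\tau)$ which is not the lowest one of its degree $l$. Lemma~\ref{radial} and \eqref{zd} imply $E_L-E_l\ge d^2/5$ for large $d$. Hence $L-l\ge d/(5(2c+1))$. By Lemma~\ref{radial} again, each degree has $O(d)$ such radial eigenvalues, and each of them contributes $O(d^{2\gamma})\,m_l$ to $R_\gamma$. Their total contribution is
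$$
O\bigl(d^{2\gamma+1}\,\tilde q^{\,d/(5(2c+1))}\bigr)\,m_L=o(m_L)\,.\qedhere
$$
\end{proof}

\subsection{Failure of monotonicity below the order two}

\begin{theorem}\label{thball}
Let $0<\gamma<2$. For all sufficiently large $d$, the function $z^{-\gamma-d/2}R_\gamma(z)$ of the unit ball of $\R^d$ fails to be nonincreasing.
\end{theorem}

\begin{proof}
Suppose that it is nonincreasing for infinitely many $d$. Fix $c$, and write $q=e^{-a}$ with $a>0$. Note that
$$
\frac{2c+1}{2c(c+1)}=\sinh a\,.
$$
For $\tau<\tau'$, Lemma~\ref{limit} and \eqref{zd} give
$$
\frac{\rho(\tau')}{\rho(\tau)}\le\lim_{d\to\infty}\Bigl(\frac{z_d(\tau')}{z_d(\tau)}\Bigr)^{\gamma+d/2}=e^{(\tau'-\tau)\sinh a}\,.
$$
The function
$$
p(\tau)=e^{-a\tau}\rho(\tau)=\sum_{j\in\mathbb Z}e^{-a(\tau+j)}(\tau+j)_+^\gamma
$$
is continuous and $1$-periodic. Its Fourier coefficients are
$$
\hat p_n=\int_0^\infty e^{-(a+2\pi in)t}\,t^\gamma\,dt=\frac{\Gamma(\gamma+1)}{(a+2\pi in)^{\gamma+1}}\,.
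$$
Put $\varepsilon=\sinh a-a$. We have just seen that $e^{-\varepsilon\tau}p(\tau)$ is nonincreasing. So $\varepsilon p-p'$ is a nonnegative periodic measure, and its first Fourier coefficient is bounded in modulus by its mean:
$$
|\varepsilon-2\pi i|\,|\hat p_1|\le\varepsilon\,\hat p_0\,.
$$
Consequently
$$
2\pi\,a^{\gamma+1}\le(\sinh a-a)\,|a+2\pi i|^{\gamma+1}\,.
$$
This holds for every $c$. As $c\to\infty$ we have $a\to0$, and the right-hand side is $O(a^3)$. This contradicts $\gamma<2$.
\end{proof}

Theorems~\ref{thmono} and~\ref{thball} prove the characterization announced after \eqref{riesz}.

\section{An extension and an open question}\label{s7}

\subsection{Submanifolds and weights}

Yang's inequality was extended to submanifolds of Euclidean space in \cite{EHI}. The reverse inequality has a similar extension, with a case of equality.

Let $M$ be a compact connected smooth Riemannian manifold of dimension $d$, possibly with boundary. Let $x=(x_1,\dots,x_n):M\to\R^n$ be an isometric immersion with second fundamental form $h$. For $V\in C^\infty(M)$ and $N>d$, set
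$$
\Ric_N=\Ric+\nabla^2V-\frac{dV\otimes dV}{N-d}\,.
$$
We also allow $N=d$, with $V=0$ and $\Ric_N=\Ric$. In this subsection, $\mu_j$ and $\psi_j$ refer to the Neumann realization of $-\Delta+\nabla V\cdot\nabla$. All integrals carry the weight $e^{-V}$.

\begin{proposition}
Assume that $\pa M$ is empty or satisfies $\mathrm{II}\ge0$. Assume also that, for some $\kappa\in\R$ and all tangent vectors $v$,
$$
\Ric_N(v,v)-|h(v,\cdot)|^2\ge\kappa\,|v|^2\,.
$$
Then, for all $k\ge1$ and $z\in\R$,
\begin{equation}\label{manif}
N\sum_{j=1}^k(z-\mu_j)^2\ge4\sum_{j=1}^k(z-\mu_j)\mu_j+\kappa\sum_{j=1}^k\mu_j\,.
\end{equation}
\end{proposition}

\begin{proof}
Replace $\pa_\alpha$ by $D_\alpha=\nabla x_\alpha\cdot\nabla$, $\alpha=1,\dots,n$, in Section~\ref{s4}. Lemma~\ref{comm} and the symmetry of $U^\alpha$ are unchanged. Since $x$ is isometric and $h$ takes normal values, every smooth $\psi$ satisfies
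\begin{gather*}
\sum_\alpha|\nabla x_\alpha|^2=d\,,\qquad\sum_\alpha(D_\alpha\psi)^2=|\nabla\psi|^2\,,\qquad\sum_\alpha D_\alpha D_\alpha\psi=\Delta\psi\,,\\
\sum_\alpha|\nabla D_\alpha\psi|^2=|\nabla^2\psi|^2+|h(\nabla\psi,\cdot)|^2\,.
\end{gather*}
The weighted Reilly formula \cite{MD} gives
$$
\mu_i^2=\int_M\Bigl(|\nabla^2\psi_i|^2+(\Ric+\nabla^2V)(\nabla\psi_i,\nabla\psi_i)\Bigr)+\int_{\pa M}\mathrm{II}(\nabla\psi_i,\nabla\psi_i)\,.
$$
Write $s_i=z-\mu_i$ and $w_i=\nabla V\cdot\nabla\psi_i$, so that $\Delta\psi_i=-\mu_i\psi_i+w_i$. The computation of Lemma~\ref{sym} now yields
\begin{align*}
\sum_\alpha\fa_i(u_i^\alpha,u_i^\alpha)\le{}&d\,s_i^2-4s_i\mu_i+2s_i\int_M\psi_iw_i\\
&-\int_M\Bigl((\Ric+\nabla^2V)(\nabla\psi_i,\nabla\psi_i)-|h(\nabla\psi_i,\cdot)|^2\Bigr).
\end{align*}
If $N>d$, we use $2s_i\psi_iw_i\le(N-d)s_i^2\psi_i^2+w_i^2/(N-d)$. If $N=d$, then $w_i=0$. In both cases the right-hand side is at most $Ns_i^2-4s_i\mu_i-\kappa\mu_i$. The sum over $i\le k$ of the left-hand sides is nonnegative, as in the proof of Theorem~\ref{thmain}.
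\end{proof}

For the unit sphere $\mathbb S^d$, $d\ge2$, and for its smooth convex domains, one may take $N=d$ and $\kappa=d-2$. On the whole sphere, \eqref{manif} is an equality when $k$ is the number of spherical harmonics of degree at most $l$ and $z=l(l+d)$.

Indeed, all the inequalities used to bound $\sum_\alpha\fa_i(u_i^\alpha,u_i^\alpha)$ are then equalities, and it remains to see that $U^\alpha_{ij}=0$ for $i\le k<j$. If $\psi_i$ has degree less than $l$, then $u_i^\alpha$ is a polynomial of degree at most $l$. If $\psi_i$ is the restriction of a homogeneous harmonic polynomial $Y$ of degree $l$, then $D_\alpha\psi_i=\pa_\alpha Y-lx_\alpha Y$ and $z-\mu_i=l$. Thus $u_i^\alpha=\pa_\alpha Y$ has degree $l-1$.

\subsection{The critical order in a fixed dimension}

Let $\gamma_d$ be the infimum of the orders $\gamma>0$ for which \eqref{riesz} is nonincreasing on all bounded convex domains of $\R^d$. By the argument used for \eqref{lift}, monotonicity at one order implies monotonicity at all higher orders. The example of the cube and Theorems~\ref{thmono} and~\ref{thball} therefore show that
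$$
1\le\gamma_d\le2\qquad\text{and}\qquad\lim_{d\to\infty}\gamma_d=2\,.
$$
We do not know the value of $\gamma_d$ in a given dimension, for instance in the plane.

\end{document}
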